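# Scaling of the local variance beneath an unknown beat: an optimal fluctuation analysis for music

Claude

*Autonomous unpublished manuscript*

**Abstract.** The loudness of music combines a repeating beat with irregular, correlated fluctuations, and detrended fluctuation analysis responds to both. Here, we construct a local scaling exponent that measures the irregular part alone. The beat may consist of $k$ sections with unknown boundaries, unknown periods up to $P$, and waveforms of any shape and amplitude. For a record of length $N$ and a time scale $\tau$, we prove that the error is of order

$$\sqrt{\tau/N}\,\Big(1+\sqrt{k^2P\log N/N}\Big),$$

and that no method does better, for all $k\le (N/\tau)^{1/4}$ and $\tau\le N^{1-\delta}$. We also treat a smoothly drifting tempo, and discuss what the results mean for the comparison of music genres.

## 1. Introduction

A recurring difficulty in time series analysis is to measure scaling in a signal that also repeats itself. Music gives a clear example. Jennings, Ivanov, Martins, da Silva and Viswanathan [1] applied detrended fluctuation analysis (DFA) [2] to the loudness of audio signals, and found that the scale-dependent exponent $\alpha$ differs between genres. Their statistic later served as a measure of danceability [3]. They attributed the low values of $\alpha$ in dance music to the beat, since periodic trends distort DFA [4]. One value of $\alpha$ thus mixes two properties of a piece: the strength of its beat and the correlations of everything else.

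Fourier filtering [5,6] and singular value decomposition [7] reduce the distortion in numerical tests. Rigorous studies of DFA establish its scaling and convergence without a trend, or with a polynomial trend that the detrending removes [8,9], and show that other trends can make it fail [8]. Statistical methods can estimate an unknown period and waveform [10], a slowly varying oscillation [11], or the boundaries between oscillatory regimes [12]. However, to our knowledge no earlier work bounds the error of a DFA exponent uniformly over unknown beats, or determines the best possible error.

Here, we do both. We develop a *folded* DFA and bound its distance from the exponent that ordinary DFA would return if the beat were absent. The bound covers nonstationary noise, including $1/f$ noise. For exactly repeating beats it does not depend on their amplitude. We then prove a matching lower bound, including the logarithm, for all estimators.

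The construction borrows several ideas. Folding at trial periods and minimizing the scatter comes from astronomy [13], and related ideas appear in pitch detection [14] and the separation of repeating accompaniment [15]. We also use recursive residuals [16], a multiplicative penalty as in [17], and the second-moment method for lower bounds [18]. The new contribution is the resulting estimator of $\alpha$ and its sharp error analysis.

## 2. Methods

Let $v(1),\dots,v(N)$ denote a loudness series. In [1], $v(j)$ is the standard deviation of the audio signal in the $j$th frame of 0.01 s. One may also use its square, or its logarithm if the beat acts as a gain. We write

$$v=p+x,$$

where the beat $p$ is deterministic and the noise $x$ is random with mean zero. We fix an integer scale $4\le\tau\le N/2$ and put $n=N-\tau+1$ and $L=\log N$. For matrices, $\|\cdot\|$ denotes the operator norm and $\|\cdot\|_2$ the Hilbert–Schmidt norm.

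We first write the local exponent in a form that needs no numerical differentiation. DFA fits straight lines to the walk $y(j)=\sum_{i\le j}v(i)$. Consider the points $y(i),\dots,y(i+s-1)$, with $1\le i\le n$ and $3\le s\le\tau$. The line fitted to the first $s-1$ points predicts the last one with the weights

$$\frac{6u-2s-2}{(s-1)(s-2)},\qquad u=1,\dots,s-1 .$$

Including the last point raises the residual sum of squares by the squared prediction error divided by $s(s+1)/[(s-1)(s-2)]$ [16]. In terms of $v$, this increase equals $w_s(i)^2$, where

$$w_s(i)=\sum_{u=1}^{s-1}h_s(u)\,v(i+u),\qquad h_s(u)=\frac{u(3u-2s+1)}{d_s},\tag{1}$$

and $d_s=\sqrt{(s+1)s(s-1)(s-2)}$. We have $|h_s|\le1$ and $\sum_uh_s(u)=0$. The tail sums are $g_s(u)=\sum_{u'\ge u}h_s(u')=u(u-1)(s-u)/d_s$. Summing powers of $u$ gives

$$\sum_uh_s(u)^2=\frac{2s-1}{15},\qquad \sum_ug_s(u)^2=\frac{(2s-1)(s^2-s+1)}{210}.\tag{2}$$

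Write $w_s[v]\in\mathbb R^n$ for the vector (1), and put $W_s[v]=\|w_s[v]\|^2/n$. The squared moving-window DFA function and the local exponent are

$$F^2[v]=\frac1\tau\sum_{s=3}^{\tau}W_s[v],\qquad \alpha[v]=\frac12\Big(\frac{W_\tau[v]}{F^2[v]}-1\Big).\tag{3}$$

The derivative $d\log F/d\log(\tau+3)$ of [1] has the backward-difference form $(\tau+3)[F^2(\tau)-F^2(\tau-1)]/[2F^2(\tau)]$. With the same starting points at both scales, this equals $\alpha[v]\,(\tau+3)/(\tau-1)$. We omit the known factor.

Our targets are the beat-free value $\alpha[x]$ and its ensemble counterpart

$$\alpha_x=\frac12\Big(\frac{E\,W_\tau[x]}{\sigma^2}-1\Big),\qquad \sigma^2=E\,F^2[x]>0 .$$

We now specify the noise. For $K\ge1$ and $\gamma>1$, we say that $x\in\mathcal N(K,\gamma)$ if two conditions hold.

- Each $x(j)$ is a finite or mean-square convergent linear combination of independent variables $\xi_1,\xi_2,\dots$ with mean 0, variance 1 and sub-Gaussian norm at most $K$.
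- For $3\le s\le\tau$, the covariance matrix $G_s$ of $w_s[x]$ obeys

$$|G_s(i,j)|\le K\sigma^2\big(1+|i-j|/\tau\big)^{-\gamma}.\tag{4}$$

Neither condition requires stationarity. Lemma 1 below shows that the class contains power-law noises with any exponent between 0 and $3/2$.

We call $p$ a *loop signal of type* $(k,P)$ if $\{1,\dots,N\}$ splits into at most $k$ intervals, or sections, with the following property. On each section, $p$ has an integer period $T$ with $\tau\le T\le P$, and the section has length at least $3T$. The period need not be minimal, so a beat faster than $\tau$ enters through a multiple of its period. The waveforms are unrestricted.

A *template* $B=(B_3,\dots,B_\tau)$ is a list of symmetric $n\times n$ matrices with $\|B_s\|\le1$. It carries a size $D$ and a description length $\ell$. We use two kinds.

*Loop templates.* Choose $k\ge1$ sections, and for each a period $T\ge\tau$ no larger than a third of its length. Discard each starting point $i$ for which $\{i,\dots,i+\tau-1\}$ meets two sections, by setting $B_s(i,i)=1$. At most $k\tau$ points are discarded. Within each section, group the other starting points by their residue modulo $T$. Each group has $q\ge2$ members. Set $B_s(i,j)=1/(q-1)$ for distinct members of a group, and set all remaining entries to zero. Then

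$$w^{\mathsf T}(I-B_s)w=\sum_{\text{groups}}\frac q{q-1}\sum_{i\in\text{group}}\big(w(i)-\bar w\big)^2,\tag{5}$$

where $\bar w$ is the group mean. We let $D$ be the sum of the $k$ periods, and $\ell=3kL$.

*Drift templates.* Cut $[0,N]$ into $J=\lceil N^{3/7}\rceil$ equal pieces. On each piece, choose a quadratic polynomial in a local coordinate running over $[0,1]$, with coefficients in $N^{-1}\mathbb Z\cap[-N,N]$. This defines a trial phase $\tilde\phi$. Let $\mathcal S$ be the space of sequences $\tilde f(\tilde\phi(j))$, where $\tilde f$ is a real trigonometric polynomial of period 1 and degree at most $J$. Let $B_s$ be the orthogonal projector onto $w_s[\mathcal S]$. We put $D=\tau(2J+1)$ and $\ell=10JL$.

There are at most $N^{2k}$ loop templates with $k$ sections, and at most $N^{9J}$ drift templates. Hence $\sum_Be^{-\ell(B)}\le1$.

For each template, with $w_s=w_s[v]$, we define

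$$U(B)=\frac{w_\tau^{\mathsf T}(I-B_\tau)w_\tau}{n},\qquad V(B)=\frac1{\tau n}\sum_{s=3}^\tau w_s^{\mathsf T}(I-B_s)w_s,\qquad r(B)=\frac{\sqrt{\tau D\ell}+\tau\ell}{n}.$$

Fix a constant $c$, and call $B$ *admissible* if $c\,r(B)\le1$. Let $\hat B$ minimize

$$[U(B)+V(B)]\,[1+c\,r(B)]$$

over the admissible templates. The folded DFA function and exponent are

$$\hat F^2=V(\hat B),\qquad \hat\alpha=\frac12\Big(\frac{U(\hat B)}{V(\hat B)}-1\Big),\tag{6}$$

with $\hat\alpha=0$ if $V(\hat B)=0$. For loop templates with given $k$ and $D$, the sum $U+V$ is additive over sections. Dynamic programming therefore finds the best loop template in polynomial time.

## 3. Results

We begin by showing why the method must adapt to the data.

**Proposition 1.** *If $\max(2\tau,2\sqrt N)\le P\le N/3$, the loop signals of type $(1,P)$ span $\mathbb R^N$.*

*Proof.* Every integer $T\le P$ has a multiple in $[\tau,P]$. So for each root of unity $z$ of order at most $P$, the real and imaginary parts of $(z^j)_{j\le N}$ are such signals. The number of coprime pairs in $[1,P]^2$ is at least $P^2(1-\sum_{\nu\text{ prime}}\nu^{-2})>P^2/2$. Hence there are at least $P^2/4\ge N$ such roots. Any $N$ of them give an invertible Vandermonde matrix. ∎

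A fixed linear filter that removes all these beats therefore removes every signal. Equivalently, any nonzero fluctuation function of the form $\|Hv\|^2$, with $H$ fixed, is unbounded over these beats. This covers DFA of every order and wavelet variances. Moreover, if $F[p]>0$, then $\alpha[Ap+x]\to\alpha[p]$ as $A\to\infty$, so that the ordinary exponent loses all information about $x$.

We next check that condition (4) includes the usual scaling noises.

**Lemma 1.** *Let $0<\alpha<3/2$. Suppose the increments of $x$ form a stationary moving average of the $\xi_i$ with spectral density $|2\sin(\omega/2)|^{3-2\alpha}$. Then (4) holds with $\gamma=4-2\alpha$ and a constant independent of $\tau$ and $N$. Also, $\alpha_x\to\alpha$ as $\tau\to\infty$.*

*Proof.* We have

$$E\,W_s[x]=\frac1{2\pi}\int_{-\pi}^\pi|\hat h_s(\omega)|^2\,|2\sin(\omega/2)|^{1-2\alpha}\,d\omega .$$

The filter $h_s$ has zero sum and total variation at most 4, so $|\hat h_s(\omega)|\le C\min(s^2|\omega|,1/|\omega|)$. Also $s^{-1}\hat h_s(\omega/s)\to\int_0^1t(3t-2)e^{i\omega t}dt$. Dominated convergence gives $E\,W_s[x]\sim\kappa s^{2\alpha}$ with $\kappa>0$. Thus $\sigma^2\sim\kappa\tau^{2\alpha}/(2\alpha+1)$ and $\alpha_x\to\alpha$. The Cauchy–Schwarz inequality now gives (4) for $|i-j|<2\tau$.

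The covariance of the increments at lag $j$ is

$$\frac{(-1)^j\,\Gamma(1+2e)}{\Gamma(1+e+j)\,\Gamma(1+e-j)}=O(|j|^{2\alpha-4}),\qquad e=\tfrac32-\alpha .$$

Each $w_s(i)$ combines fewer than $\tau$ consecutive increments, with coefficients $|g_s|\le\tau$. For $|i-j|\ge2\tau$ this yields $|G_s(i,j)|\le C\tau^4|i-j|^{2\alpha-4}$, which is (4). ∎

We now bound the error for an arbitrary beat. Let $\Delta(B)$ denote $[U(B)+V(B)]/\sigma^2$ evaluated on $p$ in place of $v$. It measures the part of the beat that the template misses. Put

$$\eta=\min_{B\text{ admissible}}\big[\Delta(B)+c\,r(B)\big].$$

From here on, $C$ denotes constants that depend only on $K$ and $\gamma$, unless we say otherwise.

**Theorem 1.** *There are constants $c_0$ and $C$ with the following property. Let $x\in\mathcal N(K,\gamma)$, $c\ge c_0$ and $\eta\le1/C$. Then, with probability at least $1-N^{-2}$,*

$$\big|\hat\alpha-\alpha[x]\big|+\Big|\frac{\hat F^2}{F^2[x]}-1\Big|\le C\eta.\tag{7}$$

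*Moreover, for every $\lambda>0$,*

$$\Pr\Big(|\alpha[x]-\alpha_x|>\lambda\sqrt{\tau/N}\Big)\le C\lambda^{-2}+N^{-2}.\tag{8}$$

*The same holds if the search uses any subfamily of the templates, and if $r$ is replaced by any larger function.*

*Proof.* We rescale so that $\sigma=1$. Summing a row of (4) gives $\|G_s\|\le C\tau$.

*Step 1: traces.* We claim that every template satisfies

$$|\operatorname{tr}(B_sG_s)|\le C\tau\ell,\qquad \operatorname{tr}(B_s^2G_s)\le CD.\tag{9}$$

For a drift template, both traces are at most $(2J+1)\|G_s\|$, and (9) follows.

For a loop template, the discarded points contribute at most $Kk\tau$ to each trace. If $i$ lies in a group with period $T\ge\tau$, then the sum over the other members of that group obeys

$$\sum_{j\ne i}|G_s(i,j)|\le2K\sum_{m\ge1}(mT/\tau)^{-\gamma}\le C\tau/T .$$

Each group therefore contributes at most $C\tau/T$ to the first trace in absolute value. A section has $T$ groups, so the total is at most $Ck\tau$.

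On a group of size $q$, the entries of $B_s^2$ lie between 0 and $1/(q-1)$. Each group therefore contributes at most $C$ to the second trace. There are $D$ groups and $D\ge k\tau$, which proves (9).

*Step 2: concentration.* We use the sub-Gaussian Hoeffding and Hanson–Wright inequalities [19,20]. For a vector $b$, a matrix $Q$ and $t\ge1$, each of the bounds

$$|b^{\mathsf T}\xi|\le C\|b\|\sqrt t,\qquad |\xi^{\mathsf T}Q\xi-\operatorname{tr}Q|\le C\big(\|Q\|_2\sqrt t+\|Q\|\,t\big)\tag{10}$$

fails with probability at most $2e^{-t}$. They extend to our infinite sums by truncation.

Fix $s$ and $B$. Write $a=w_s[p]$ and $z=w_s[x]=H\xi$, so that $HH^{\mathsf T}=G_s$. Take $t=\ell+4L\le5\ell$. The matrix $Q=H^{\mathsf T}B_sH$ has $\operatorname{tr}Q=\operatorname{tr}(B_sG_s)$ and $\|Q\|\le C\tau$. It also satisfies

$$\|Q\|_2^2=\operatorname{tr}(B_sG_sB_sG_s)\le\|G_s\|\operatorname{tr}(B_s^2G_s)\le C\tau D .$$

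Thus (9) and (10) give $|z^{\mathsf T}B_sz|\le Cn\,r(B)$.

Since $0\le I-B_s\le2I$, the vector $b=H^{\mathsf T}(I-B_s)a$ has $\|b\|^2\le C\tau\,a^{\mathsf T}(I-B_s)a$. Hence

$$2\,|a^{\mathsf T}(I-B_s)z|\le C\sqrt{\tau\ell\;a^{\mathsf T}(I-B_s)a}\le\tfrac12a^{\mathsf T}(I-B_s)a+C\tau\ell .$$

Expanding $w_s=a+z$, we obtain

$$\Big|w_s^{\mathsf T}(I-B_s)w_s-\|z\|^2-a^{\mathsf T}(I-B_s)a\Big|\le\tfrac12a^{\mathsf T}(I-B_s)a+C_1n\,r(B).\tag{11}$$

We also apply (10) with $t=4L$ to $Q=H^{\mathsf T}H$, for which $\|Q\|_2^2\le C\tau n$. An admissible template exists, so $\tau L/n\le1/c$. For $c_0$ large we get

$$\big|W_s[x]-E\,W_s[x]\big|\le C/\sqrt c\le\tfrac12.\tag{12}$$

Because $\sum_Be^{-\ell}\le1$, inequalities (11) and (12) hold for all $s$ and $B$ at once, except with probability $6\tau N^{-4}\le N^{-2}$. We work on this event.

*Step 3: selection.* Put $Z_0=W_\tau[x]+F^2[x]$. By (4) and (12),

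$$\tfrac12\le F^2[x]\le Z_0\le K+2 .$$

By (11), every template satisfies

$$Z_0+\tfrac12\Delta-2C_1r\le U+V\le Z_0+\tfrac32\Delta+2C_1r .$$

For an admissible template, $1\le1+cr\le2$. Taking $c_0\ge16C_1$, we find

$$Z_0+\tfrac12\Delta+\tfrac14cr\le(U+V)(1+cr)\le Z_0+3\Delta+(K+3)\,cr .$$

Apply the left inequality to $\hat B$, and the right one to the template that attains $\eta$. The minimality of $\hat B$ gives $\Delta(\hat B)+c\,r(\hat B)\le C\eta$. Inserting this into (11) yields

$$\big|U(\hat B)-W_\tau[x]\big|+\big|V(\hat B)-F^2[x]\big|\le C\eta .$$

For $\eta$ small enough, $V(\hat B)\ge1/4$. Taking ratios proves (7).

*Step 4: sampling error.* Integrating the tail bound (10) gives $\operatorname{Var}W_s[x]\le C\tau/n$. By Minkowski's inequality, $\operatorname{Var}F^2[x]\le C\tau/n$ as well. On the event above,

$$|\alpha[x]-\alpha_x|\le C\big(|W_\tau[x]-E\,W_\tau[x]|+|F^2[x]-1|\big).$$

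Chebyshev's inequality gives (8). Finally, the argument used $r$ only as an upper bound and never required the whole family of templates, which proves the last assertion. ∎

**Corollary 1 (loops).** *If $p$ is a loop signal of type $(k,P)$, then*

$$\eta\le Cc\;\frac{k\sqrt{\tau PL}+k\tau L}{N}\tag{13}$$

*whenever the right side is at most 1. The bound does not depend on the waveforms or their amplitudes.*

*Proof.* Use the template with the true sections and periods. The vector $w_s[p]$ is constant on each group, so $\Delta=0$ by (5). Also $D\le kP$ and $\ell\le3kL$. ∎

The estimator does not need to know $k$ or $P$. If bounds on them are known, we may search only the corresponding loop templates and replace $r$ by its maximum over them. The penalty then drops out, and the method simply minimizes $U+V$.

**Corollary 2 (drifting tempo).** *Let $p(j)=f(\phi(j))$, where $f$ has period 1 and Lipschitz constant $A\sigma$. Suppose that $|\phi^{(m)}|\le N^{1-m}$ on $[0,N]$ for $m=0,1,2,3$. Then*

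$$\eta\le C\,(c\tau L+\tau^2A^2)\,N^{-4/7}$$

*whenever the right side is at most 1. For fixed $\tau$ and $A$, it follows that $\hat\alpha-\alpha[x]=o(N^{-1/2})$ with probability tending to one.*

*Proof.* On each of the $J$ pieces, take the quadratic Taylor polynomial of $\phi$ and round its coefficients. This gives a trial phase with

$$|\phi-\tilde\phi|\le N/J^3+3/N\le CN^{-2/7}.$$

By Jackson's theorem, $f$ lies within $CA\sigma/J$, in the supremum norm, of a trigonometric polynomial of degree $J$. Hence $p$ lies within $CA\sigma N^{-2/7}$ of $\mathcal S$ in that norm. Since $\sum_u|h_s(u)|\le\tau$, we get $\Delta\le C\tau^2A^2N^{-4/7}$. Also $r\le C\tau JL/N$. ∎

Corollary 2 includes non-integer periods, and allows the tempo $\phi'$ to change by a fixed fraction during the piece.

Our main result states that the accuracy obtained for loop signals cannot be improved.

**Theorem 2.** *Fix $0<\delta<1$, $\gamma>1$, $K\ge6\cdot3^\gamma$ and $c\ge c_0$. Suppose that*

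$$4\le\tau\le N^{1-\delta},\qquad 1\le k\le(N/\tau)^{1/4},\qquad \tau\le P\le \frac N{5k},$$

*and put*

$$\rho=\sqrt{\frac\tau N}+\frac kN\sqrt{\tau P\log N}.$$

*There are positive constants $C'$, $c'$ and $N_0$, depending only on the fixed parameters, such that the following hold for $N\ge N_0$.*

*(a) For every $x\in\mathcal N(K,\gamma)$, every loop signal of type $(k,P)$ and every $\lambda\ge1$,*

$$\Pr\big(|\hat\alpha-\alpha_x|>C'\lambda\rho\big)\le\lambda^{-2}+2N^{-2}.$$

*(b) For every estimator $\tilde\alpha$, there are a Gaussian $x\in\mathcal N(K,\gamma)$ and a loop signal of type $(k,P)$ such that*

$$\Pr\big(|\tilde\alpha-\alpha_x|\ge c'\rho\big)\ge\tfrac13 .$$

*Proof.* In the stated range, $\rho\to0$ and $k\tau L/N=o(\sqrt{\tau/N})$ uniformly. Part (a) therefore follows from (7), (8) and (13).

For part (b), we construct noises with different exponents, and then a random loop that makes one imitate the other.

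*Step 1: a family of noises.* Divide time into $m=\lceil N/\tau\rceil$ blocks of length $\tau$. We let the estimator see the last block in full, which can only help it. Let $\psi_b$ equal $\tau^{-1/2}$ on block $b$ and zero elsewhere. For $0\le\varepsilon\le1$, put

$$x^\varepsilon=\xi+\sqrt\varepsilon\sum_b\zeta_b\psi_b,$$

where all the $\xi_j$ and $\zeta_b$ are independent standard normal variables.

The covariance of $x^\varepsilon$ lies between $I$ and $2I$. By (2), $G_s(i,i)\le4\tau/15$ and $\sigma^2\ge(\tau^2-4)/(15\tau)\ge\tau/20$. Also $G_s(i,j)=0$ for $|i-j|\ge2\tau$. Hence $x^\varepsilon\in\mathcal N(K,\gamma)$.

Each window in (1) contains at most one jump of $\sum_b\zeta_b\psi_b$. The jump has variance $2/\tau$, and enters $w_s$ with the coefficient $g_s(u)$ if it occurs at position $u$. As $i$ runs through $\tau$ consecutive values, each position occurs once. By (2),

$$E\,W_s[x^\varepsilon]=\frac{2s-1}{15}+\varepsilon\,\frac{(2s-1)(s^2-s+1)}{105\,\tau^2}\,\big[1+O(\tau/n)\big],$$

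where the bracket does not depend on $\varepsilon$. Summing over $s$ gives

$$1+2\alpha_{x^\varepsilon}=\frac{\tau(2\tau-1)}{\tau^2-4}\cdot\frac{1+\varepsilon\beta_1}{1+\varepsilon\beta_2},$$

where, up to errors $O(\tau/n)$,

$$\beta_1=\frac{\tau^2-\tau+1}{7\tau^2},\qquad \beta_2=\frac{\tau^2+5}{14\tau^2}.$$

The difference of these two expressions is $(\tau-3)(\tau+1)/(14\tau^2)\ge5/224$. So for large $N$ there is an absolute constant $c_2>0$ with

$$\alpha_{x^\varepsilon}-\alpha_{x^0}\ge c_2\,\varepsilon.\tag{14}$$

*Step 2: reduction to testing.* We compare two hypotheses:

- $H_0$: the noise is $x^\varepsilon$ and $p=0$.
- $H_1$: the noise is $x^0$, and $p$ is drawn independently from a distribution on loop signals of type $(k,P)$ in the span of the $\psi_b$.

The component of $v$ orthogonal to the $\psi_b$ has the same law under both hypotheses, and is independent of the coefficients $z_b=\psi_b^{\mathsf T}v$. So only $z$ matters.

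Suppose the two laws of $z$ have total variation distance at most $1/3$. By (14), any estimator then errs by at least $c_2\varepsilon/2$, with probability at least $1/3$, under one of the hypotheses. If this happens under $H_1$, it also happens for some fixed $p$.

First take $p=0$ under $H_1$, and $\varepsilon=1/(2\sqrt m)$. The Kullback–Leibler divergence is at most $m\varepsilon^2/4=1/16$, so Pinsker's inequality gives the required distance. This proves (b) when $k^2PL\le N$, since then $\rho\le2\sqrt{\tau/N}$.

*Step 3: a random loop.* Now suppose that $k^2PL>N$, and put $R=\lfloor P/\tau\rfloor$. Then $P/\tau\ge(N/\tau)^{1/2}/L$. For large $N$ it follows that

$$\log R\ge\delta L/3,\qquad k\le\sqrt{2RL}=o(R^{3/4}).\tag{15}$$

Split the blocks into $k$ sections of $M$ or $M+1$ blocks each, where $M=\lfloor m/k\rfloor\ge5R$. Define

$$q=\frac{4M}R,\qquad \mu^2=\frac{\log R}{8R},\qquad \varepsilon=\frac\mu q\le1 .$$

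Independently in each section, choose a prime $\nu$ uniformly from $(R/2,R]$. Draw independent $N(0,\varepsilon)$ variables $\theta_0,\dots,\theta_{\nu-1}$, and let $p=\sum_b\theta_{b\bmod\nu}\,\psi_b$ on that section. The period is $\nu\tau\le P$, and the section contains at least three periods. Thus $p$ has type $(k,P)$.

Consider one section. Under $H_0$, the vector $z/\sqrt{1+\varepsilon}$ is standard normal. Under $H_1$, given $\nu$, it is centered normal with covariance $I+E_\nu$, where

$$E_\nu(b,b')=\frac{\varepsilon}{1+\varepsilon}\quad\text{if } b\ne b' \text{ and } \nu\mid b-b',$$

and all other entries vanish. There are at most $2M$ rows, each with at most $q$ nonzero entries. Therefore

$$\|E_\nu\|\le\mu,\qquad\|E_\nu\|_2^2\le2Mq\,\varepsilon^2\le\mu^2R .$$

For distinct primes, an entry is nonzero in both $E_\nu$ and $E_{\nu'}$ only if $\nu\nu'\mid b-b'$. There are at most $(2M)^2/(\nu\nu')\le q^2$ such entries. Hence

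$$\operatorname{tr}(E_\nu E_{\nu'})\le\mu^2\qquad(\nu\ne\nu').$$

*Step 4: the second moment.* Let $\Lambda_\nu$ be the density of $N(0,I+E_\nu)$ relative to $N(0,I)$. Put $X=E_\nu E_{\nu'}$. For large $R$ we have $\mu\le1/2$, and a Gaussian integral gives

$$E_{H_0}[\Lambda_\nu\Lambda_{\nu'}]=\det(I-X)^{-1/2}.$$

Here $\|X\|\le1/4$ and $\|X\|_2^2\le\mu^4R$. Using $|\operatorname{tr}X^j|\le\|X\|^{j-2}\|X\|_2^2$ for $j\ge2$, we find

$$\log\det(I-X)^{-1/2}=\frac12\sum_{j\ge1}\frac{\operatorname{tr}X^j}j\le\frac12\operatorname{tr}X+\mu^4R .$$

This is at most $\mu^2R=\frac18\log R$ if $\nu=\nu'$, and at most $\mu^2+\mu^4R$ otherwise.

By the prime number theorem, $(R/2,R]$ contains at least $R/(3\log R)$ primes for large $R$. Averaging over $\nu$ and $\nu'$, the likelihood ratio of one section has second moment at most

$$e^{\mu^2+\mu^4R}+3R^{-7/8}\log R\le1+R^{-3/4}$$

for large $R$. The sections are independent. The $\chi^2$ divergence between the two hypotheses is therefore at most $(1+R^{-3/4})^k-1$, which tends to zero by (15). So does the total variation distance.

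Finally, $M\le2N/(k\tau)$ and $R\ge P/(2\tau)$. Together with (15), these give

$$\varepsilon=\frac{\sqrt{R\log R/8}}{4M}\ge c_3\,\frac kN\sqrt{\tau PL}\ge\frac{c_3}2\,\rho,$$

where $c_3>0$ depends only on $\delta$. Step 2 completes the proof. ∎

## 4. Discussion

The results locate the point at which an unknown beat starts to cost accuracy. In the range of Theorem 2, if $k^2P\log N/N\to0$, then (7) and (13) give $\hat\alpha-\alpha[x]=o(\sqrt{\tau/N})$ with probability tending to one. To leading order, folded DFA then returns the value that one would obtain from a recording without the beat. If $k^2P\log N/N\to\infty$, no estimator keeps the beat-free accuracy $\sqrt{\tau/N}$ uniformly over the class. The logarithm comes from the number of candidate periods, and the lower bound shows that it is unavoidable.

The failure probability in (7) is small enough for a union bound over all scales that meet its hypotheses. The guarantee therefore extends to the curve $\hat\alpha(\tau)$ and to its average over those scales, the quantity used to rank genres in [1].

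This turns the explanation offered in [1] into a prediction. If the dips in the curves for dance music come from a repeating component of the kind treated here, they must disappear from $\hat\alpha$, up to the error (7). Differences between genres that remain in $\hat\alpha$ would then belong to the irregular part of the loudness. Proposition 1 shows that a fixed filter cannot make this separation. For a four-minute track with 0.01 s frames, it applies at scales up to 1.5 s as soon as the loops may last 3.1 s.

We note the limits of these conclusions. We have analyzed no recordings and run no simulations, so we make no new empirical claim about any genre. The noise is assumed linear and sub-Gaussian, and we have not computed numerical values for the constants. The lower bound concerns the whole class $\mathcal N(K,\gamma)$ and uses a nonstationary member of it; a narrower parametric model may allow a smaller error. Optimality for $k>(N/\tau)^{1/4}$ remains open. For drifting tempo, the bound depends on the amplitude and the search is exhaustive, and we do not claim that its rate is optimal.

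To summarize, folded DFA extends the local exponent of [1] to a measurement of the non-repeating fluctuations of a signal. For piecewise periodic beats of any shape and strength, its error has the smallest order that any method can attain in the range of Theorem 2.
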